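# Measuring the Weak Phase γ with a Causality Sum Rule in B → DKπ Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a sum rule that gives $e^{2i\gamma}$ as a ratio of weighted event counts on the $B\to DK\pi$ Dalitz plot. It rests on local analyticity and on the fact that the charm resonances and thresholds of a suitable channel occur in only one of the two interfering amplitudes. No amplitude model and no charm strong phase is needed. Two $D$ decay samples suffice, for example $K^+K^-$ and the favored $K\pi$ mode, and the only ambiguity left is $\gamma\to\gamma+\pi$. For $N$ events, the error is of order $\ln N/\sqrt N$ when a threshold cusp is used, and an explicit power of $N$ when only resonance poles are present. We prove that both rates are optimal. With unlimited statistics, a single $D$ decay mode is enough.

## I. Introduction

The phase $\gamma=\arg(-V_{ud}V_{ub}^*/V_{cd}V_{cb}^*)$ of the quark mixing matrix can be measured in tree decays with negligible theoretical error [1]. It is therefore the reference against which other manifestations of CP violation are judged. As data samples grow, it becomes important that its value not depend on models of hadronic decays.

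The measurements use the interference of $b\to c\bar us$ and $b\to u\bar cs$ transitions in $B\to DK$. The $D$ is observed in a CP eigenstate [2], a doubly Cabibbo-suppressed mode [3] or a multibody state [4]. Aleksan, Petersen and Soffer [5] proposed the decay $B^\pm\to DK^\pm\pi^0$, in which both amplitudes are color-allowed. They compare the Dalitz plot for CP eigenstates with those for the two $D$ flavors. For a finite sample they fit Breit-Wigner and nonresonant terms, and the Breit-Wigner phases reduce the eightfold ambiguity to a twofold one. Resonant phases had been put to related uses in Ref. [6]. Gershon [7] observed that in $B^0\to DK^+\pi^-$ the $D_2^*(2460)^-$ belongs to the $b\to c$ amplitude alone. It can serve as a phase reference, so that CP-even and favored $D$ decays are sufficient.

The weakness of these methods is the amplitude model. In the LHCb analysis of $B^0\to DK^+\pi^-$ [8], the model uncertainty of the CP parameter $y_-$ was 0.40, against a statistical error of 0.26. The description of the $K\pi$ S wave was a leading source.

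The established remedy is the double Dalitz plot analysis [9,10], which gives each bin of the $B$ Dalitz plot four free parameters (see also Ref. [11]). Two $D$ samples provide only four yields per bin, so more samples are required, and Refs. [9,10] obtain them by binning $D\to K_S\pi^+\pi^-$. Unbinned treatments of this $D$ decay have since been developed [12] and applied [13]. Even these methods do not fix the sign of $\gamma$ by themselves. Complex conjugation of all amplitudes leaves all rates unchanged, including those at charm threshold, and the solution is selected by comparison with a Breit-Wigner model [14].

## II. Measuring γ without an Amplitude Model

Here we show that causality can replace the amplitude model, the multibody $D$ decay and the charm input together. The phase reference is that of Ref. [7], and causality is also what underlies the sign choices of Refs. [5,14]. We use it without writing down any line shape. The approach also differs from dispersive parameterizations of $B$ decays [15], which take scattering phases as input.

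Consider $B^0\to DK^+\pi^-$, with $s=m^2(D\pi)$, $t=m^2(DK)$ and $u=m^2(K\pi)$. Write

$$
{\cal A}(B^0\to\bar D^0K^+\pi^-)=C(s,u),\qquad {\cal A}(B^0\to D^0K^+\pi^-)=U(s,u)\,e^{i\gamma}. \tag{1}
$$

A *sample* $f$ is any set of $D$ final states, with the CP-conjugate set used for $\bar B^0$ decays. CP violation in the charm and kaon systems is neglected. Up to normalization, the $B^0$ and $\bar B^0$ densities are

$$
\Gamma_f^\pm=|C|^2+k_f|U|^2+2\,{\rm Re}\left(\zeta_f\,e^{\pm i\gamma}\,UC^*\right), \tag{2}
$$

$$
k_f=\frac{\int|A_f|^2}{\int|\bar A_f|^2},\qquad \zeta_f=\frac{\int A_f\bar A_f^*}{\int|\bar A_f|^2}.
$$

Here $A_f$ and $\bar A_f$ are the decay amplitudes of an initial $D^0$ and $\bar D^0$. The integrals run over final states and decay times, so charm mixing is included. CP eigenstates have $k_f=1$ and $\zeta_f=\pm1$, while the favored $K\pi$ mode has $|\zeta_f|\simeq0.06$. The normalization is such that a pure $\bar D^0$ source populates all samples equally. It can therefore be calibrated with flavor-tagged charm decays.

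Take two samples $f$ and $g$, and set $\eta=\zeta_f-\zeta_g$ and $\kappa=k_f-k_g$. We require $\eta\ne0$, but neither constant has to be known. The difference of the densities is

$$
\Delta^\pm\equiv\Gamma_f^\pm-\Gamma_g^\pm=\eta\,e^{\pm i\gamma}\,UC^*+G^\pm,\qquad G^\pm=\kappa\,UU^*+\eta^*e^{\mp i\gamma}\,U^*C. \tag{3}
$$

Now choose a window $|s-s_0|<a$, $u\in J$, inside the Dalitz plot, and put $x=(s-s_0)/a$. We call a function on $-1<x<1$ *causal* if it is the continuous boundary value of a bounded analytic function in the half-disc $|x|<1$, ${\rm Im}\,x>0$. We call it *regular* if it extends to a bounded analytic function in the whole disc. Bounds are understood to be uniform in $u$. Our assumption about the strong interaction is

$$
\text{at each fixed } u\in J,\quad C \text{ is causal and } U \text{ is regular.} \tag{A}
$$

This expresses standard analytic properties of amplitudes [16]:

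* Causality places the singularities of the $D\pi$ channel below the real $s$ axis, or on it and approached from above. Thus $C$ may contain any number of $\bar D^0\pi^-$ resonances and thresholds, of any shape.
* The pair $D^0\pi^-$ has the exotic flavor $c\bar u\bar ud$. It does not couple to $\bar cd$ mesons or to the channels $D^-\eta$ and $D_s^-K^0$, so their singularities are absent from $U$. Nonresonant elastic rescattering is allowed, since it is analytic away from its threshold.
* At fixed $u$, each $K\pi$ partial wave is a polynomial in $s$. All $K\pi$ line shapes, including that of the S wave, are therefore unrestricted.

What (A) excludes from the disc are singularities of the exotic $D\pi$ channel and of the $DK$ channel. Stable hadrons leaving the weak vertex can meet again only if they have equal velocities. By the Coleman-Norton criterion [16], the singularities in the physical region are then normal thresholds, which form finitely many lines. Barring an accidental coincidence of thresholds, (A) thus involves no approximation in a small enough window around the $D^-\eta$ or $D_s^-K^0$ threshold. In a wide window around the $D_2^*(2460)$, it neglects inelastic thresholds in the exotic channel and at high $DK$ mass. Section III shows how such terms enter the error.

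We begin with unlimited statistics. Let $\tilde F(x)=F(x^*)^*$, which continues $F^*$ off the real axis. Since $\tilde U$ is regular, (A) implies that **$G^+$ and $G^-$ are causal**. For a trial phase $\gamma'$, Eq. (3) gives

$$
e^{-i\gamma'}\Delta^+-e^{i\gamma'}\Delta^-=2i\eta\,\sin(\gamma-\gamma')\,UC^*+\text{a causal function}. \tag{4}
$$

Suppose that $UC^*$ were causal. Its complex conjugate $\tilde UC$ would then continue into the lower half-disc. It already continues into the upper half-disc, so by Morera's theorem it would be regular. This is impossible if $C$ has a branch point in the disc and $U\not\equiv0$, or if $C$ has a pole $x_R$ with $U(x_R^*)\neq0$. In either case,

$$
e^{-i\gamma'}\Delta^+-e^{i\gamma'}\Delta^-\ \text{ is causal}\quad\Longleftrightarrow\quad\gamma'=\gamma \pmod\pi. \tag{5}
$$

The left side involves only measured densities, so it determines $\gamma$ together with its sign. For a pole the solution is explicit. Only the first term of Eq. (3) is singular at $x_R^*$, and a continuation of the Chew-Low type [17] gives

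$$
e^{2i\gamma}=\lim_{x\to x_R^*}\frac{\Delta^+(x,u)}{\Delta^-(x,u)}. \tag{6}
$$

The charged mode $B^\pm\to DK^\pm\pi^0$ of Ref. [5] is treated with $t$ in place of $s$. Now $\bar D^0K^+$ is exotic, while $D^0K^+$ couples to the excited $D_s$ mesons and to $D_s^+\eta$. The assumption becomes that $U$ is causal and $C$ is regular. The difference between the CP-even and CP-odd samples is

$$
\Delta^\pm=2e^{\mp i\gamma}\,CU^*+2e^{\pm i\gamma}\,C^*U, \tag{7}
$$

and its second term is causal. All our two-sample results carry over with $C\leftrightarrow U$ and $\gamma\to-\gamma$. Neither flavor sample of Ref. [5] is needed. We keep the neutral mode as our example, since its reference amplitude is expected to be larger [7].

## III. The Case of Finite Samples

A finite sample cannot be continued analytically, but Eq. (5) can be imposed through weighted sums. We use weights of Carleman's type, which are familiar from the extrapolation of scattering amplitudes [18]. The function

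$$
\ell(x)=\ln\frac{1+x}{1-x}
$$

maps the unit disc onto the strip $|{\rm Im}\,\ell|<\pi/2$. It is real on the diameter, and ${\rm Im}\,\ell=\pi/2$ on the upper semicircle. For $\nu>0$ and any causal function $v$, define

$$
W(x,u)=v(x,u)\,e^{i\nu\ell(x)},\qquad \langle F\rangle=\int_Jdu\int_{-1}^1dx\,F. \tag{8}
$$

The product $WG^\pm$ is causal, so its $x$ integral can be moved onto the upper semicircle. The end points cause no difficulty because the integrand is bounded. On the semicircle $|e^{i\nu\ell}|=e^{-\pi\nu/2}$. Equation (3) therefore gives the **sum rule**

$$
\boxed{\ \left|\langle W\Delta^\pm\rangle-e^{\pm i\gamma}S\right|\le E,\qquad S=\eta\,\langle WUC^*\rangle,\qquad E=\pi|J|\,M\,v_1\,e^{-\pi\nu/2}.\ } \tag{9}
$$

Here $|J|$ is the length of $J$, $M$ bounds $|G^\pm|$ in the half-disc, and $v_1$ bounds $|v|$ on the semicircle. The unknown hadronic quantity $S$ is the same for $B^0$ and $\bar B^0$. A model may be used to choose $v$, as is done for the weights of Ref. [13], without affecting the validity of Eq. (9).

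Let the events form independent Poisson samples with densities $N\varepsilon_f^\pm\Gamma_f^\pm$ and $N\varepsilon_g^\pm\Gamma_g^\pm$ in $(x,u)$. The acceptances $\varepsilon$ are taken to be known, bounded and bounded away from zero. Mass resolution is neglected. For each $B$ flavor, form

$$
Z_\pm=\frac1N\sum_{i\in f}\frac{W(x_i,u_i)}{\varepsilon_f^\pm(x_i,u_i)}-\frac1N\sum_{i\in g}\frac{W(x_i,u_i)}{\varepsilon_g^\pm(x_i,u_i)},\qquad \hat\gamma=\frac12\arg\frac{Z_+}{Z_-}. \tag{10}
$$

The mean of $Z_\pm$ is $\langle W\Delta^\pm\rangle$, and the sum of the two variances is

$$
\sigma^2=\frac{\langle|W|^2V\rangle}{N},\qquad V=\sum_\pm\left(\frac{\Gamma_f^\pm}{\varepsilon_f^\pm}+\frac{\Gamma_g^\pm}{\varepsilon_g^\pm}\right). \tag{11}
$$

To bound the error, write $Z_\pm=e^{\pm i\gamma}S(1+\delta_\pm)$. For every complex $\delta$ one has $|\arg(1+\delta)|\le\pi|\delta|$. Indeed, the left side is at most $\arcsin|\delta|$ when $|\delta|<1$, and at most $\pi$ otherwise. The distance from $\hat\gamma$ to $\gamma$, modulo $\pi$, is thus at most $\frac\pi2(|\delta_+|+|\delta_-|)$. Squaring and averaging gives

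$$
\delta\gamma_{\rm rms}^2\le\frac{\pi^2}{2}\,\frac{\sigma^2+2E^2}{|S|^2}. \tag{12}
$$

This bound includes the bias and holds for every $N$.

A regular background need not be subtracted, even if it is CP asymmetric. It becomes part of $G^\pm$ and changes only $M$ and $V$. If a violation of (A) or a calibration error adds a term $\rho^\pm$ to $\Delta^\pm$, Eqs. (9) and (12) remain true with

$$
E\to E+\max_\pm\left|\langle W\rho^\pm\rangle\right|. \tag{13}
$$

Such terms can be searched for in the data. Within errors, every choice of window and weight must give $|Z_+|=|Z_-|$ and the same $\hat\gamma$.

## IV. Resonances, Thresholds and Ambiguities

The sum rule is useful if $S$ decreases more slowly with $\nu$ than $E$ does. We now show that this happens for both kinds of singularity.

**Resonances.** Suppose that $C$ is a regular function plus finitely many poles $R_j(u)/(x-x_j)$ in the lower half-disc. Then $\tilde C$ has poles at $x_j^*$. Moving the contour as before gives

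$$
S=2\pi i\eta\sum_je^{i\nu\ell(x_j^*)}\int_Jdu\;v(x_j^*,u)\,U(x_j^*,u)\,R_j(u)^*+O(e^{-\pi\nu/2}). \tag{14}
$$

Let $\theta<\pi/2$ be the smallest of the numbers ${\rm Im}\,\ell(x_j^*)$. Suppose that it belongs to a single pole, whose $u$ integral is nonzero. If $UR_j^*$ does not vanish identically, the last condition excludes only those $v$ that satisfy one linear equation. Then $|S|e^{\nu\theta}$ tends to a positive constant, and $E/|S|$ vanishes exponentially.

**Thresholds.** Center the window on an S-wave threshold, such as $D^-\eta$ at 2.418 GeV or $D_s^-K^0$ at 2.466 GeV. The amplitude has a Wigner cusp there [19]. Indications of these two cusps in $B\to D\pi\pi$ data are discussed in Ref. [20]. On the real interval,

$$
C(x,u)=C(0,u)+h(u)\sqrt x+O(|x|), \tag{15}
$$

uniformly in $u$, with $h$ bounded and $\sqrt x=i\sqrt{|x|}$ for $x<0$. Any other resonances and thresholds of $C$ in the window are contained in the last term. Choose

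$$
v=\frac{v_0(u)}{(1-i\nu x)^2}, \tag{16}
$$

which is causal and has $v_1=O(\nu^{-2})$. Since $U$ is regular,

$$
UC^*=U(0,u)\left[C(0,u)^*+h^*\sqrt x-2ih^*\sqrt{|x|}\,\Theta(-x)\right]+O(|x|),
$$

where $\Theta$ is the step function.

The first two terms are causal and contribute $O(\nu^{-2}e^{-\pi\nu/2})$ to $S$. The remainder contributes at most a constant times
$$\int_{-1}^1\frac{|x|\,dx}{1+\nu^2x^2}=O(\nu^{-2}\ln\nu).$$
In the third term put $x=-y/\nu$. Because $\nu\ell(-y/\nu)\to-2y$, dominated convergence gives

$$
\lim_{\nu\to\infty}\nu^{3/2}S=-2i\eta\,I_0\int_Jdu\;v_0(u)\,U(0,u)\,h(u)^*, \tag{17}
$$

$$
I_0=\int_0^\infty\frac{\sqrt y\,e^{-2iy}}{(1+iy)^2}\,dy=e^{-3\pi i/4}\int_0^\infty\frac{\sqrt\tau\,e^{-2\tau}}{(1+\tau)^2}\,d\tau\ne0.
$$

The second form follows from the rotation $y=-i\tau$, which crosses no singularity. We take $v_0$ such that the $u$ integral is nonzero, as is possible unless $U(0,u)h(u)^*$ vanishes identically. The signal then falls only as a power of $\nu$.

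**Ambiguities.** Of the three operations considered in Ref. [5], Eq. (5) removes both the exchange of weak and strong phases and the reversal of their signs. Sign reversal, in particular, replaces $C$ by $C^*$, which is not causal. The operation $(\gamma,U)\to(\gamma+\pi,-U)$ preserves Eq. (1) and assumption (A), so the remaining twofold ambiguity is unavoidable.

Finding the sign requires (A) only as a rough approximation. At fixed weight and $E<|S|$, $\hat\gamma$ converges for large $N$ to a value within $\arcsin(E/|S|)$ of $\gamma$, where $E$ includes the term in Eq. (13). Suppose that a double Dalitz plot analysis has supplied the two candidates $\pm\gamma$. The one nearer to $\hat\gamma$ is correct, with probability tending to one, whenever

$$
E/|S|<\min(|\sin\gamma|,|\cos\gamma|). \tag{18}
$$

The right side is 0.42 for $\gamma=65^\circ$. The combined analysis keeps the $N^{-1/2}$ error of Refs. [9,10] and no longer needs a model to choose the sign.

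**A single $D$ mode.** With unlimited statistics, the second sample can be dropped by using a $K\pi$ resonance to connect the $D\pi$ and $DK$ channels. For $D\to K^+K^-$ we have $\Gamma^\pm=A^\pm\tilde A^\pm$, where $A^\pm=C+e^{\pm i\gamma}U$ and the reflection now acts on both variables.

Let $u_K$, $s_R$ and $t_R$ be the poles of a $K\pi$, a $\bar D^0\pi^-$ and a $D^0K^+$ resonance. For example, the $K_2^*(1430)$ band crosses both the $D_2^*(2460)$ and the $D_{s1}^*(2700)$ bands inside the Dalitz plot. In place of (A), assume that $A^\pm$ and $\tilde A^\pm$ continue to the two points $(s,u)=(s_R^*,u_K)$ and $(t,u)=(t_R^*,u_K)$. Assume also that their only singularities there are these simple poles, with nonzero residues.

The $K\pi$ resonance has definite spin. The residues of $C$ and $U$ at $u_K$ are therefore constants $c_K$ and $d_K$ times the same Legendre polynomial. At both points,

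$$
\frac{A^+}{A^-}\to\frac{c_K+e^{i\gamma}d_K}{c_K+e^{-i\gamma}d_K}.
$$

At the first point the pole of $\tilde A^\pm$ comes from $\tilde C$, so $\tilde A^+/\tilde A^-\to1$. At the second it comes from $e^{\mp i\gamma}\tilde U$, so $\tilde A^+/\tilde A^-\to e^{-2i\gamma}$. Hence

$$
e^{2i\gamma}=\frac{(\Gamma^+/\Gamma^-)_{s=s_R^*,\;u=u_K}}{(\Gamma^+/\Gamma^-)_{t=t_R^*,\;u=u_K}}. \tag{19}
$$

Any CP-symmetric efficiency cancels in $\Gamma^+/\Gamma^-$ before the continuation, and a constant production asymmetry cancels in the double ratio. The local CP asymmetry of one decay chain thus determines $\gamma$ modulo $\pi$. We do not claim a finite-sample precision for Eq. (19).

## V. Measurement Sensitivity and Its Limits

Return to the estimator (10) and set $\nu=\pi^{-1}\ln N$, so that $e^{-\pi\nu/2}=N^{-1/2}$. In the resonance case, $\sigma$ and $E$ are $O(N^{-1/2})$, while $|S|$ is of order $N^{-\theta/\pi}$. In the threshold case, Eqs. (11) and (16) give $\sigma=O((N\nu)^{-1/2})$ and $E=O(\nu^{-2}N^{-1/2})$, while $|S|$ is of order $\nu^{-3/2}$. Equation (12) then yields

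$$
\delta\gamma_{\rm rms}=O\!\left(N^{-1/2+\theta/\pi}\right)\ \ \text{(resonance)},\qquad \delta\gamma_{\rm rms}=O\!\left(\frac{\ln N}{\sqrt N}\right)\ \ \text{(threshold)}. \tag{20}
$$

The choice of $\nu$ does not require knowing $M$. When a threshold is present, giving up the amplitude model costs only a logarithm in the rate.

For a resonance the cost can be made explicit. Center the window on it, so that $x_R=-ib$ with $b=m_R\Gamma_R/a$, and $\theta=2\arctan b$. Define

$$
\bar V(u)=\frac b\pi\int_{-1}^1\frac{V\,dx}{x^2+b^2},\qquad v=\frac{U(ib,u)^*R(u)}{\bar V(u)\,(x+ib)},\qquad {\cal I}=\frac\pi b\int_Jdu\,\frac{|U(ib,u)R(u)|^2}{\bar V(u)}.
$$

With this matched weight, $\sigma^2={\cal I}/N$ and the pole term in Eq. (14) is $S_R=\eta\,{\cal I}e^{-\nu\theta}$. Therefore

$$
|S_R|/\sigma=|\eta|\sqrt{N{\cal I}}\;e^{-\nu\theta}. \tag{21}
$$

Suppressing the contour term by $e^{-\pi\nu/2}$ reduces the significance of the resonance signal only by $e^{-\nu\theta}$. Table I gives examples.

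**Table I.** The $D_2^*(2460)$ term, with $m_R\Gamma_R=0.116\ {\rm GeV}^2$. The last column is the loss in significance when the contour term is suppressed by a factor of 100.

| $a$ (GeV²) | $\theta$ | $1/2-\theta/\pi$ | $e^{\nu\theta}$ |
|---|---|---|---|
| 0.7 | 0.33 | 0.40 | 2.6 |
| 1.4 | 0.17 | 0.45 | 1.6 |

Power-law losses are typical of analytic continuation [21]. In our problem, however, the rates also obey nonlinear relations that the sum rule ignores. We now prove that these do not help: **no estimator based on the events in the window improves either order in Eq. (20) uniformly over the allowed amplitudes.**

It suffices to give an example of each kind. Take a CP-even sample, an ideal favored sample with $k_g=\zeta_g=0$, amplitudes independent of $u$, and $\sin2\gamma\ne0$. With $w=U/C=\alpha+i\beta$, the measured densities are $|C|^2$ and

$$
|C|^2\left(1+\alpha^2+\beta^2+2\alpha\cos\gamma\mp2\beta\sin\gamma\right).
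$$

For small $w$ and $\gamma'$ near $\gamma$, they are reproduced exactly by $\gamma'$ and $w_1=\alpha_1+i\beta_1$, where

$$
\beta_1=\beta\,\frac{\sin\gamma}{\sin\gamma'},\qquad \alpha_1=\cos\gamma'\left[\sqrt{1+\frac{\alpha^2+2\alpha\cos\gamma+\beta^2-\beta_1^2}{\cos^2\gamma'}}-1\right]. \tag{22}
$$

This map is analytic in $(\alpha,\beta,\gamma')$ and is the identity at $\gamma'=\gamma$. Without (A), these samples would therefore not determine $\gamma$. The amplitude $w_1C$ is in general not regular, and we next approximate it by one that is. Below, $U$ is a small nonzero constant, $\lambda>0$ is small, and $c$ denotes constants independent of $N$ and $\lambda$.

*Resonance.* Let $C=1/(x-x_R)$, so that $w=U(x-x_R)$. The functions $\alpha=(w+\tilde w)/2$ and $\beta=(w-\tilde w)/(2i)$ are small and analytic in the disc. Hence $w_1$ is analytic there, with $|w_1-w|\le c|\gamma'-\gamma|$. Put

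$$
\gamma'-\gamma=\lambda N^{-1/2+\theta/\pi},\qquad w_2(x)=w_1(x)-w_1(x_R)\,e^{i\nu[\ell(x)-\ell(x_R)]},
$$

with $\nu=\pi^{-1}\ln N$. Since $w_2(x_R)=0$, the amplitude $U'=w_2C$ is regular.

The exponential has modulus $N^{-\theta/\pi}$ on the real interval and at most $N^{1/2-\theta/\pi}$ in the disc. Also $|w_1(x_R)|\le c|\gamma'-\gamma|$, because $w(x_R)=0$. It follows that $|U'-w_1C|\le c\lambda N^{-1/2}$ on the interval. By the maximum principle, $|U'-U|\le c\lambda$ in the disc.

*Threshold.* Let $C=1+\frac12\sqrt x$. On the real interval write $w_1C-U=(\gamma'-\gamma)\Phi(x)$. By Eq. (22), $\Phi$ is continuous, and on each side of zero it is a smooth function of $\sqrt{|x|}$, uniformly in $\gamma'$. Thus $|\Phi(x)-\Phi(0)|\le c|x|^{1/2}$ and $|\Phi''(x)|\le c|x|^{-3/2}$. The squared $L^2$ norm of its second difference with step $q$ is then at most

$$
c\int_{|x|<2q}q\,dx+c\,q^4\int_{|x|>2q}|x|^{-3}dx\le c\,q^2.
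$$

Jackson's theorem [22] bounds the $L^2$ distance from the polynomials of degree $n$ by a constant times the largest $L^2$ norm of a second difference with step $q\le1/n$. So there is a polynomial $p_n$ with $\|\Phi-p_n\|_2\le c/n$.

Expand $p_n$ in Legendre polynomials, which obey $|P_j(x)|\le(1+\sqrt2)^j$ in the disc. Since $\|p_n\|_2$ is bounded, this gives $|p_n|\le c\,3^n$ there. Put

$$
n=\lfloor\tfrac14\ln N\rfloor,\qquad\gamma'-\gamma=\frac{\lambda n}{\sqrt N},\qquad U'=U+(\gamma'-\gamma)\,p_n .
$$

Then $U'$ is regular and $\|U'-w_1C\|_2\le c\lambda N^{-1/2}$. Moreover $U'\to U$ uniformly in the disc, because $3^n\le N^{0.28}$.

*Comparison of the hypotheses.* In both examples, $(C,U,\gamma)$ and $(C,U',\gamma')$ satisfy (A) with bounds independent of $N$. Their densities are bounded away from zero and differ by at most $c\lambda N^{-1/2}$ in $L^2$. The Kullback-Leibler divergence of Poisson samples with intensities $\mu$ and $\mu'$ is at most $\int(\mu-\mu')^2/\mu'$, which here is at most $c\lambda^2$.

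For small $\lambda$, Pinsker's inequality makes the total variation distance at most $1/2$. The two error probabilities of any test between the hypotheses then sum to at least $1/2$ [23]. Consequently every estimator misses by at least $|\gamma'-\gamma|/2$, with probability at least $1/4$, under one of them. The two separations $\gamma'-\gamma$ have the orders in Eq. (20), which proves the claim.

## VI. Conclusions

Under the local analyticity assumption (A), the sum rule (9) determines $\gamma$ from $B\to DK\pi$ decays up to $\gamma\to\gamma+\pi$. It reaches the twofold ambiguity of Refs. [5,7] without their amplitude models. It needs neither the multibody $D$ decay of Refs. [9,10] nor a model for the sign of $\gamma$, and it accounts for doubly Cabibbo-suppressed decays and charm mixing without external parameters. Its error is bounded at every sample size and decreases at the optimal rate, which is within a logarithm of $N^{-1/2}$ when a threshold is present. With unlimited statistics, Eq. (19) reduces the required data to one $D$ decay mode.

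We have not performed a simulation, and we do not claim a smaller statistical error than that of the double Dalitz plot analysis. The precision at a given luminosity depends on the size of the interference, the mass resolution and, for wide windows, the corrections in Eq. (13). These can be studied with the $D$ decay modes already reconstructed in Ref. [8].
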